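# Non-linear and SU(2|1) long multiplets in the dual superfield approach to mechanics with spin variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an $\mathcal N=4$, $d=1$ long multiplet that couples the mirror multiplet $(\mathbf{1,4,3})$ to the non-linear multiplet $(\mathbf{3,4,1})$, whose bosons parametrise $S^3$. The coupling requires the first multiplet to carry a scale weight. Among scale-covariant constraints it is the only one that can have the correct linear limit. We characterise all its sigma-model actions in which the non-linear multiplet is semi-dynamical, and obtain a deformation of every real-analytic model of Fedoruk, Ivanov and Lechtenfeld. A parent superfield action shows that each of these models has a dual description through the ordinary multiplet $(\mathbf{1,4,3})$. The same action promotes Sidorov's on-shell equivalence to a superfield duality with an arbitrary spin sector, and it remains valid for both SU(2|1) deformations of the long multiplet.

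## 1 Introduction

Spin variables enter $\mathcal N=4$ supersymmetric quantum mechanics (SQM) through semi-dynamical multiplets [1]. Their bosons have first-order Lagrangians of Wess–Zumino (WZ) type [2], and their fermions are auxiliary. Fedoruk, Ivanov and Lechtenfeld [3] coupled a semi-dynamical multiplet $(\mathbf{3,4,1})$ to the ordinary multiplet $(\mathbf{1,4,3})$ by an explicit interaction term, and found that the spin variables obey Nahm equations.

Sidorov [4] obtained the same model from a reducible but indecomposable, or long, multiplet:
$$
D^{(i}_\alpha D^{j)\alpha}X=4i\kappa V^{ij},\qquad D_\alpha^{(i}V^{jk)}=0. \tag{1.1}
$$
As in [4], we call the constructions of [3] and [4] approaches I and II. Their equivalence was shown on shell, for one multiplet with a kinetic function $f(X)$. Two questions were left open there. One is whether the duality survives the SU(2|1) deformation [5, 6]. The other is whether either approach exists for the non-linear multiplet $(\mathbf{3,4,1})$ [7, 8],
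$$
D^{(i}_\alpha V^{jk)}-\frac1R\,V^{l(i}D_{l\alpha}V^{jk)}=0. \tag{1.2}
$$

Long multiplets have since been extended to $\mathcal N=8$ [9] and to matrix systems [10]. The constraints in [10] are non-linear, but their spin multiplet is the linear $(\mathbf{4,4,0})$, and the comparison with irreducible multiplets is again made on shell. The multiplet (1.2) was treated as semi-dynamical in [11], where it was coupled to a chiral multiplet. To our knowledge, no long multiplet or coupling of the type [3] has been found for it.

The goal of this paper is to answer both questions. Our results are classical and local in field space.

1. Both approaches follow from one off-shell invariant parent action, for any number of multiplets and any spin sector.
2. The multiplet (1.2) has a long extension, given by (3.4). It is unique in the class specified in Subsection 3.2. In that class no coupling to an undeformed $(\mathbf{1,4,3})$ multiplet exists.
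3. The semi-dynamical actions of this extension are the solutions of the linear equation (3.9). They include a deformation of every real-analytic model of [3, 4], and each with $f_{XX}\neq0$ has a dual description.
4. The duality holds for both SU(2|1) versions of (1.1). One of them also admits the non-linear deformation.

We use two known ideas. The first is the Lagrange-multiplier duality between the two flat multiplets $(\mathbf{1,4,3})$ at $\kappa=0$ [12, 13], whose relevance to long multiplets was suggested in [10]. The second is the description of (1.2) as the multiplet $(\mathbf{4,4,0})$ with gauged scale symmetry [8].

The paper is organised as follows. Section 2 sets up the multiplets and proves the duality. Section 3 constructs the non-linear long multiplet and its Lagrangians. Section 4 treats SU(2|1) SQM, and Section 5 lists open problems.

## 2 Reducible $\mathcal N=4$ long multiplets and their duals

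We replace doublet indices by the quaternion units $e_0=1$ and $e_a$, $a=1,2,3$. A bar conjugates the units only, and $\langle a,b\rangle=a_\mu b_\mu$. The order of Grassmann factors is always kept. For imaginary bosonic quaternions, $a\times b=\frac12[a,b]$. Factors of $i$ are absorbed into the fermions, and $\simeq$ means equality up to a total time derivative.

Put $D_u=u_\mu D_\mu$ for a constant quaternion $u$. The groups ${\rm SU}(2)_{\rm L}$ and ${\rm SU}(2)_{\rm R}$ act on $u$ by left and right multiplication. We treat the flat and deformed algebras together:
$$
D_u^2=|u|^2\partial_t+\delta_u,\qquad \delta_u\zeta=\tfrac12\left(m_u\zeta-|u|^2\zeta m\right),\qquad m_u=um\bar u. \tag{2.1}
$$
Here $m$ is a constant imaginary quaternion. The operator $\delta_u$ is an $R$-symmetry rotation, displayed on a field $\zeta$ that transforms like $u$. This rotation fixes $u$, which is the Jacobi identity.

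At $m=0$ we have flat supersymmetry. At $m\ne0$ we have the centrally extended $su(2|1)$, containing $su(2)_{\rm L}\oplus u(1)_{\rm R}$. Components vary by $\epsilon_\mu D_\mu$, so a Lagrangian is invariant when $D_u\mathcal L\simeq0$ for all $u$.

### 2.1 Real superfield

For a real scalar superfield $Z$ with lowest component $z$, define
$$
\zeta=e_\mu D_\mu Z,\qquad B=P^+Z,\qquad A=P^-Z,\qquad P^\pm=\tfrac12e_a\left(D_0D_a\pm\tfrac12\varepsilon_{abc}D_bD_c\right). \tag{2.2}
$$
The operators $P^+$ and $P^-$ are proportional to $D^{(i}_\alpha D^{j)\alpha}$ and $D^{i(\alpha}D^{\beta)}_i$. The algebra (2.1) implies
$$
\begin{aligned}
&D_uz=\langle u,\zeta\rangle,\qquad D_u\zeta=(\dot z+B)u+uA,\qquad D_uA={\rm Im}\big(\bar u(\dot\zeta+\bar\rho)\big)+\tfrac12[m,\bar u\zeta],\\
&D_uB={\rm Im}(u\rho),\qquad D_u\rho=\bar u(C+\dot B)+m\bar uB,\qquad D_uC=\langle u,\dot{\bar\rho}+\bar\rho m\rangle .
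\end{aligned}\tag{2.3}
$$

Indeed, the first two rules restate (2.2). Applying $D_u$ to the second gives
$$(D_uB)u+uD_uA=u\,{\rm Im}(\bar u\dot\zeta)+\delta_u\zeta .$$
The $\rho$-independent terms in (2.3) are a particular solution, and the $\rho$ terms solve the homogeneous equation. There are no other solutions, since $(\mathbf2,\mathbf2)$ is the only representation common to $D_\mu B$ and $D_\mu A$. Next, $D_u^2B=|u|^2\dot B+m_u\times B$ fixes $D_u\rho$ up to a term $\bar uC$, and $D_u^2\rho$ fixes $D_uC$.

The $8+8$ fields $z,\zeta,A,B,\rho,C$ are independent, being triangularly related to the coefficients of the $\theta$-expansion. The fields $(B,\rho,C)$ transform among themselves. So do
$$
\tilde A=A-mz,\qquad\tilde\rho=\dot\zeta+\bar\rho-\zeta m,\qquad\tilde C=C+\ddot z+\langle m,A\rangle, \tag{2.4}
$$
for which (2.3) gives
$$
D_u\tilde A={\rm Im}(\bar u\tilde\rho),\qquad D_u\tilde\rho=u\big(\tilde C+\dot{\tilde A}+m\times\tilde A\big),\qquad D_u\tilde C=\langle u,\dot{\tilde\rho}\rangle. \tag{2.5}
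$$

### 2.2 Irreducible and long multiplets

The mirror multiplet $(\mathbf{1,4,3})$ is defined by $P^+X=0$ and has components $(x,\psi,A)$. The ordinary one is defined by $(P^--m)Y=0$ and has components $(y,\eta,K)$, where $K=P^+Y$.

The ordinary multiplet $(\mathbf{3,4,1})$ is an imaginary superfield obeying $D_uV={\rm Im}(u\chi)$. Its components $(v,\chi,C)$ transform like $(B,\rho,C)$. The mirror one obeys $D_u\tilde V={\rm Im}(\bar u\tilde\chi)$, and its components $(\tilde v,\tilde\chi,\tilde C)$ transform as in (2.5).

There are therefore two long multiplets:
$$
{\rm(a)}\quad P^+X=\kappa V,\qquad\qquad{\rm(b)}\quad(P^--m)Y=\kappa\tilde V. \tag{2.6}
$$
At $m=0$, (a) is (1.1) up to normalisation, and (b) is its mirror image.

### 2.3 Invariant Lagrangians

Since $D_u\tilde C\simeq0$, the invariant integral is
$$\int dt\,d^4\theta\,Z:=-\int dt\,\big(C+\langle m,A\rangle\big).$$
Repeated use of (2.3) gives the components of a function $F(Z)$:
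$$
\begin{aligned}
&B_F=F'B-\tfrac14F''\zeta\bar\zeta,\qquad A_F=F'A+\tfrac14F''\bar\zeta\zeta,\\
&\rho_F=F'\rho+\tfrac12F''\big(\bar\zeta B-(\dot z+A)\bar\zeta\big)-\tfrac1{12}F'''\bar\zeta\zeta\bar\zeta .
\end{aligned}
$$
The last line uses $2\langle u,\zeta\rangle B-{\rm Im}(Bu\bar\zeta)={\rm Im}(u\bar\zeta B)$ and $3\langle u,\zeta\rangle\zeta\bar\zeta={\rm Im}(u\bar\zeta\zeta\bar\zeta)$. From $C_F={\rm Re}(D_0\rho_F-mB_F)$ we then obtain the Lagrangian
$$
\begin{aligned}
\mathcal L[F]={}&\tfrac12F''\big(\dot z^2+|A|^2-|B|^2+\langle\dot\zeta-\zeta m,\zeta\rangle\big)-F''\langle\zeta,\bar\rho\rangle-F'\big(C+\langle m,A\rangle\big)\\
&+\tfrac14F'''\big(\langle A,\bar\zeta\zeta\rangle+\langle B,\zeta\bar\zeta\rangle\big)-\tfrac12F''''\zeta_0\zeta_1\zeta_2\zeta_3 .
\end{aligned}\tag{2.7}
$$

Now put $F=Z^2/2$ and $Z=X+Y$, with $X$ and $Y$ unconstrained. The cross term, rewritten with (2.4), is
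$$
\mathcal L[XY]\simeq-\big(yC_X+\langle B_Y,B_X\rangle+\langle\eta,\bar\rho_X\rangle\big)+\big(\langle A_X,\tilde A_Y\rangle-x\tilde C_Y-\langle\psi,\tilde\rho_Y\rangle\big). \tag{2.8}
$$
This pairing is non-degenerate. The first bracket vanishes when $X$ is mirror, and the second when $Y$ is ordinary. Consequently
$$
\mathcal L_{\rm int}=-\,yC-\langle K,v\rangle-\langle\eta,\bar\chi\rangle,\qquad
\tilde{\mathcal L}_{\rm int}=\langle A,\tilde v\rangle-x\tilde C-\langle\psi,\tilde\chi\rangle \tag{2.9}
$$
are invariant for ordinary $(Y,V)$ and for mirror $(X,\tilde V)$, respectively. They are the couplings of [3] and [14].

For WZ terms we use a standard $\mathcal N=1$ argument. Let $|u|=1$, and let $\Theta_u$ be odd with $\delta_u\Theta_u=0$. Then $D_u(D_u\Theta_u)\simeq0$. Hence a Lagrangian that is $\simeq D_u\Theta_u$ for every unit $u$ is invariant.

Take $\omega=u\chi$ and $\Theta_u=\mathcal U(v)\,\omega_0+\langle\mathcal A(v),\omega\rangle$, where $\mathcal A$ is imaginary and ${\rm rot}\,\mathcal A=\partial\mathcal U$. Since $\bar\omega\omega=\bar\chi\chi$,
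$$
D_u\Theta_u=\mathcal U\,D_u\omega_0+\langle\mathcal A,D_u\omega\rangle-\tfrac12\langle\partial\mathcal U,\bar\chi\chi\rangle. \tag{2.10}
$$
At $m=0$ we have $D_u\omega=C+\dot v$, and we recover the Lagrangian of [2]:
$$
\mathcal L_{\rm WZ}=C\,\mathcal U+\langle\mathcal A,\dot v\rangle-\tfrac12\langle\partial\mathcal U,\bar\chi\chi\rangle. \tag{2.11}
$$

### 2.4 Parent action and duality transformations

Let $\Sigma$ be any set of off-shell multiplets with an invariant action $S_0$. Let $V$ be an ordinary $(\mathbf{3,4,1})$ superfield, elementary or composite, built from $\Sigma$. Let $f(X,\Sigma)$ be a scalar function with $f_{XX}\ne0$. For an unconstrained $X$ and an ordinary $Y$, consider
$$
S_{\rm P}=\int dt\,d^4\theta\,\big[f(X,\Sigma)-XY\big]+\kappa\int dt\,\mathcal L_{\rm int}+S_0. \tag{2.12}
$$
Each term is invariant off shell. By (2.8), the $Y$-dependent part of the Lagrangian is
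$$
y(C_X-\kappa C)+\langle K,B_X-\kappa v\rangle+\langle\eta,\bar\rho_X-\kappa\bar\chi\rangle .
$$
Thus $(y,\eta,K)$ and $(C_X,\rho_X,B_X)$ can be eliminated algebraically. This imposes (2.6a) and leaves
$$
S_{\rm II}=\int dt\,d^4\theta\,f(X,\Sigma)+S_0,\qquad P^+X=\kappa V. \tag{2.13}
$$

Alternatively, we vary $X$. Since the pairing is non-degenerate, we obtain the algebraic superfield equation
$$
Y=f_X(X,\Sigma). \tag{2.14}
$$
Solving it for $X$ and defining $\tilde f(Y,\Sigma)=XY-f$, we find
$$
S_{\rm I}=-\int dt\,d^4\theta\,\tilde f(Y,\Sigma)+\kappa\int dt\,\mathcal L_{\rm int}+S_0. \tag{2.15}
$$

*The actions (2.13) and (2.15) arise from (2.12) by eliminating auxiliary fields, so their solutions are locally in one-to-one correspondence.*

For $m=0$, $f=f(X)$ and a WZ action $S_0$, these are the models of [4] and [3]. The lowest components of (2.14), $y=f'(x)$ and $\eta=f''(x)\psi$, are the duality transformations used in [4].

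The proof extends in three ways.

- For several multiplets, we replace $XY$ by $X^rY_r$, sum the interaction terms, and require $\det f_{rs}\neq0$.
- For (2.6b), we take $Y$ unconstrained and $X$ mirror, and use the second bracket of (2.8) together with $\tilde{\mathcal L}_{\rm int}$.
- World-line gauge fields only covariantise $\partial_t$, so the duality also covers the matrix multiplets of [10].

## 3 Non-linear long multiplet

Throughout this section $m=0$.

### 3.1 Non-linear multiplet (3,4,1)

The constraint (1.2) is the stereographic form of a constraint on a unit quaternion superfield $N$ [7, 11]. In our notation, and up to the normalisation of $R$, it reads
$$
R\,(D_uN)\bar N={\rm Im}(u\chi\bar N),\qquad |N|=1. \tag{3.1}
$$
Put $\sigma=\chi\bar N$. The condition $D_u^2N=|u|^2\dot N$ gives
$$D_u\sigma=\bar u(C+R\dot N\bar N)+\sigma u\sigma/R,$$
which defines the auxiliary field $C$. It follows that $D_u{\rm Re}(u\sigma)=|u|^2C$. Hence there is locally a superfield $\varphi$, unique up to a constant, with $D_u\varphi={\rm Re}(u\sigma)$ and $\dot\varphi=C$. Then
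$$
q=R\,e^{\varphi/R}N,\qquad D_uq=u\,e^{\varphi/R}\chi \tag{3.2}
$$
is a linear multiplet $(\mathbf{4,4,0})$. Expressions invariant under constant rescalings of $q$ are local in $(N,\chi,C)$. This is the construction of [8].

The WZ Lagrangian follows from $\Theta_u=\mathcal U D_u\varphi+\mathcal A(D_uN)$. Here $\mathcal A$ is a one-form on the sphere of radius $R$ with $d\mathcal A=*\,d\mathcal U$. We use the oriented orthonormal frame $Ne_a/R$, and $\partial\mathcal U$ denotes the gradient in this frame. Since $D_u\varphi+R\bar ND_uN=\bar Nu\chi$, the calculation (2.10) applies with $\omega=\bar Nu\chi$. It gives the known result [11]
$$
\mathcal L_{\rm WZ}=C\,\mathcal U+\mathcal A(\dot N)-\tfrac12\langle\partial\mathcal U,\bar\chi\chi\rangle. \tag{3.3}
$$

### 3.2 Long multiplet

On superfields of scale weight $w$, define
$$
\nabla_u=D_u+\frac wR\,{\rm Re}(u\chi\bar N),\qquad\nabla_t=\partial_t+\frac wR\,C .
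$$
These derivatives are local. They satisfy the flat algebra, because $\nabla=e^{-w\varphi/R}D\,e^{w\varphi/R}$. Let $P^\pm_w$ be the operators (2.2) built from them. We define the non-linear long multiplet by (3.1) and
$$
P_1^+X=\kappa R\,{\rm Im}\,N. \tag{3.4}
$$

For $\mathcal X=e^{\varphi/R}X$, this constraint becomes $P^+\mathcal X=\kappa\,{\rm Im}\,q$. By (3.2), ${\rm Im}\,q$ is a linear $(\mathbf{3,4,1})$ superfield with auxiliary field $\dot q_0$. Hence (3.4) is consistent off shell. It leaves the $8+8$ fields $(x,\psi,A;N,\chi,C)$, with
$$
\nabla_ux=\langle u,\psi\rangle,\qquad\nabla_u\psi=(\nabla_tx+\kappa R\,{\rm Im}\,N)u+uA,\qquad\nabla_uA={\rm Im}\big(\bar u(\nabla_t\psi+\kappa\bar\chi)\big). \tag{3.5}
$$
In the limit $R\to\infty$ with $N=1+V/R+O(R^{-2})$, we recover (1.1).

We now show that this choice is forced. Consider any constraint $P^+_wX=J(N)$, where $w$ is real and $J$ is an imaginary function on a connected open subset of $S^3$. By (2.3), the function $\mathcal J(q)=e^{w\varphi/R}J(N)$ must satisfy $D_u\mathcal J={\rm Im}(u\rho)$ for some $\rho$.

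The same condition arises in approach I. After integration by parts, a Lagrangian linear in an ordinary multiplet $e^{-w\varphi/R}Y$ has the form $yc+\langle K,\mathcal J\rangle+\langle\eta,\bar\rho\rangle$. The terms with $K$ in its variation are $\langle K,D_u\mathcal J-u\rho\rangle$, and they must vanish.

Since $\chi$ is arbitrary, the condition implies $d\mathcal J={\rm Im}(dq\,b)$ for a quaternion function $b(q)$. With $\beta_\mu=\partial_\mu b$, symmetry of the second derivatives of $\mathcal J$ requires
$$
{\rm Im}(e_\mu\beta_\nu)={\rm Im}(e_\nu\beta_\mu).
$$
The $(0a)$ equations give $\beta_a=e_a\beta_0+r_a$ with real $r_a$. The $(ab)$ equations then give ${\rm Re}\,\beta_0=0$ and $r_a=2\langle\beta_0,e_a\rangle$, so that $\beta_a=-\beta_0e_a$.

It follows that $\partial_a\beta_0=-(\partial_0\beta_0)e_a$. The left-hand side is imaginary for every $a$, which forces $\partial_0\beta_0=0$. Thus $\beta_0$ is constant, and
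$$
\mathcal J=c_0+{\rm Im}(qc_1)+qc_2\bar q, \tag{3.6}
$$
with constant $c_0,c_1,c_2$, of which $c_0$ and $c_2$ are imaginary. This is the component form of the familiar twistor fact that sections of $\mathcal O(2)$ near a line are quadratic polynomials.

As $\mathcal J$ is homogeneous of degree $w$, a non-zero source has one of three forms.

- For $w=0$ it is constant, and the multiplets do not couple.
- For $w=2$ it is proportional to $Nc_2\bar N$. It takes values in a two-sphere, so it cannot reproduce the three components of $V$.
- For $w=1$ it is proportional to ${\rm Im}(Nc_1)$. The symmetry $N\to Nc_1/|c_1|$ of (3.1) brings it to the form (3.4).

*An undeformed multiplet $(\mathbf{1,4,3})$ therefore admits no non-constant source $J(N)$ in either approach. Up to a symmetry, (3.4) is the only constraint $P^+_wX=J(N)$ whose source has rank three.*

### 3.3 Semi-dynamical Lagrangians

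We first compute the component form of $\int dt\,d^4\theta\,f(\mathcal X,q)$ for an arbitrary $f$. In this calculation $x,\psi,A,\chi$ are the components of the linear multiplets, and $v={\rm Im}\,q$.

The Lagrangian is a linear differential operator acting on $f$. It is therefore enough to evaluate it on $e^Z$ with $Z=k\mathcal X+\langle\ell,q\rangle$. The components of $Z$ are
$$
\begin{gathered}
\zeta=k\psi+\ell\bar\chi,\qquad A_Z=kA,\qquad B_Z=\kappa kv+{\rm Im}(\ell\dot{\bar q}),\\
\bar\rho_Z=\kappa k\bar\chi-\ell\dot{\bar\chi},\qquad C_Z=\kappa k\dot q_0-\langle\ell,\ddot q\rangle .
\end{gathered}
$$
We insert them in (2.7) and subtract $\partial_t\big[\big(\langle\ell,\dot q\rangle+\frac k2\langle\psi,\ell\bar\chi\rangle\big)e^Z\big]$. The result is
$$
\begin{aligned}
\mathcal L\simeq\Big\{&\tfrac12k^2\big(\dot x^2+|A|^2-\kappa^2|v|^2+\langle\dot\psi,\psi\rangle\big)-\kappa k\big(\dot q_0+\langle\ell,v\dot q\rangle+\langle\zeta,\bar\chi\rangle\big)\\
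&-\tfrac12k^2\dot x\langle\psi,\ell\bar\chi\rangle+\tfrac14k^2\langle\ell\dot{\bar q},\psi\bar\psi\rangle+\tfrac14k\big(\langle A,\bar\zeta\zeta\rangle+\kappa\langle v,\zeta\bar\zeta\rangle\big)-\tfrac12\zeta_0\zeta_1\zeta_2\zeta_3\\
&-\tfrac12|\ell|^2\big(|\dot q|^2+\langle\dot\chi,\chi\rangle-k\langle\dot{\bar q},\bar\chi\bar\psi\rangle-\tfrac12\langle\dot{\bar q},\bar\chi\chi\bar\ell\rangle\big)\Big\}f .
\end{aligned}\tag{3.7}
$$
Here $k=\partial/\partial x$ and $\ell=e_\mu\partial/\partial q_\mu$ act on $f$ only. When $f$ does not depend on $q_0$, this is the component form of the general action $f(X,V)$ proposed in [4].

A function $f(X,N)$ of the non-linear long multiplet is a function of $(\mathcal X,q)$ that is homogeneous of degree zero. Its Lagrangian is (3.7), with the following substitutions made after differentiating $f$:
$$
q\to RN,\qquad\dot q\to CN+R\dot N,\qquad(\dot x,\dot\psi,\dot\chi)\to\nabla_t(x,\psi,\chi)\quad\text{with }w=1. \tag{3.8}
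$$

The kinetic terms of $N$ and $\chi$ occur only in the last line of (3.7), with coefficient $\Delta_qf$. On homogeneous functions, the radial operator $|q|\,\partial/\partial|q|$ acts as $-X\partial_X$. Hence *the non-linear multiplet is semi-dynamical if and only if*
$$
\Delta_Nf+X^2f_{XX}-Xf_X=0, \tag{3.9}
$$
where $\Delta_N$ is the Laplacian of the unit sphere. The total Lagrangian is then the first two lines of (3.7) plus $\gamma\mathcal L_{\rm WZ}$.

Every real-analytic function $f_0(X)$ extends to a solution of (3.9) near $N=1$. With ${\rm Re}\,N=\cos\vartheta$, put
$$
f(X,N)=\frac1{\sin\vartheta}\,{\rm Re}\int_0^\vartheta e^{is}f_0(Xe^{-is})\,ds. \tag{3.10}
$$
This function is even and analytic in $\vartheta$. It is therefore regular at $N=1$, where it equals $f_0$.

To verify (3.9), put $h=f\sin\vartheta$. The equation becomes
$$\partial_\vartheta^2h+(1-X\partial_X)^2h=0 .$$
The integrand $I$ in (3.10) obeys $\partial_sI=i(1-X\partial_X)I$. Thus
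$$(1-X\partial_X)^2h=-\,{\rm Re}\,\partial_sI\,\big|_0^\vartheta=-\,\partial_\vartheta^2h,$$
because $\partial_sI$ is imaginary at $s=0$.

As $R\to\infty$, each $\ell$ in (3.7) costs a factor $1/R$, and $\dot q_0\to C$. What remains is the kinetic Lagrangian of [4] with the function $f_0$.

Any harmonic function $\mathcal U(v)$ on a ball is also a limit of harmonic functions on the sphere. One solves the Dirichlet problem with the same boundary values for the round metric, which tends to the flat one. For multi-centre potentials it suffices to replace each $1/r$ by $R^{-1}\cot(r/R)$, with $r$ the geodesic distance. *Every model of [3, 4] with a real-analytic kinetic function thus has a non-linear deformation.*

### 3.4 Dual Lagrangian

We apply (2.12) to the superfields $\mathcal X$ and $e^{-\varphi/R}Y$, with $V={\rm Im}\,q$. The parent action is scale invariant, so it is local in $(N,\chi,C)$. Eliminating $Y$ gives (3.4). Where $f_{XX}\neq0$, eliminating $X$ instead gives approach I:
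$$
\begin{gathered}
S_{\rm I}=-\int dt\,d^4\theta\,\tilde f(Y,N)+\int dt\,\big(\kappa\mathcal L_{\rm int}+\gamma\mathcal L_{\rm WZ}\big),\qquad P^-_{-1}Y=0,\\
\mathcal L_{\rm int}=-\,y\big(CN_0+R\dot N_0\big)-R\langle K,{\rm Im}\,N\rangle-\langle\eta,\bar\chi\rangle .
\end{gathered}\tag{3.11}
$$
The components $\eta$ and $K$ are defined with the derivatives of weight $-1$, and $\tilde f$ is the Legendre transform at fixed $N$. This is the interaction Lagrangian sought in [4]. As $R\to\infty$ it tends to the first expression in (2.9).

### 3.5 Quadratic model

Up to additive and multiplicative constants, the only $N$-independent solution of (3.9) is $f=X^2/2=R^2\mathcal X^2/(2|q|^2)$. At $|q|=R$ it satisfies
$$
k^2f=1,\qquad k^2\ell f=-2N/R,\qquad k^2\ell_\mu\ell_\nu f=(8N_\mu N_\nu-2\delta_{\mu\nu})/R^2 .
$$
Put $\Psi=\bar N\psi$ and $\Omega=-\chi\Psi/R$. The terms of (3.7) combine as follows.

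- The first-order bosonic terms give $\kappa R^2x\,\partial_t{\rm Re}\,q^{-1}$, which becomes $-\kappa RN_0\nabla_tx$ after integration by parts and (3.8).
- The $\dot{\bar q}\psi\bar\psi$ term converts $\langle\dot\psi,\psi\rangle$ into $\langle\dot\Psi,\Psi\rangle$.
- The $x\chi\chi$ terms cancel, and the remaining bilinears give $\langle\nabla_tx-\kappa RN_0+A,\Omega\rangle$.
- The quartic term gives $\frac12|\Omega|^2$. Here we use $24\,\zeta_0\zeta_1\zeta_2\zeta_3=-|\bar\zeta\zeta|^2$ and $\sum_a|{\rm Im}(\bar\Psi e_a\bar\chi)|^2=-3\langle\Psi,\bar\chi\rangle^2$.

The complete off-shell Lagrangian is therefore
$$
\mathcal L_{\rm tot}=\tfrac12|\mathcal F|^2+\tfrac12\langle\dot\Psi,\Psi\rangle-\tfrac12\kappa^2R^2+\gamma\mathcal L_{\rm WZ},\qquad\mathcal F=\nabla_tx-\kappa RN_0+A+\Omega. \tag{3.12}
$$
Its invariance can be checked independently. From (3.1) and (3.5) we get $D_u\Psi=\kappa Ru+\bar Nu\mathcal F$. The first three terms of (3.12) thus equal $D_u\big(\frac12\langle D_u\Psi,\Psi\rangle-\kappa R\langle u,\Psi\rangle\big)$ for every unit $u$.

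Assume $\gamma\,\partial\mathcal U\neq0$. We introduce the momentum $p={\rm Re}\,\mathcal F$ and eliminate $A$ and $\chi$:
$$
\begin{gathered}
\mathcal L_{\rm tot}^{\rm on\text{-}shell}=p\dot x+\gamma\mathcal A(\dot N)+\tfrac12\langle\dot\Psi,\Psi\rangle-H+C\Big(\gamma\,\mathcal U+\frac{xp}R\Big),\\
H=\tfrac12|pN+\kappa R|^2-\frac{p^2}{2\gamma R^2}\big\langle(\partial\mathcal U)^{-1}\Psi,\Psi\big\rangle .
\end{gathered}\tag{3.13}
$$
The bosonic phase space is four-dimensional, as in [3]. With $p=p'-\kappa R$, the constraint imposed by $C$ reads $\gamma\,\mathcal U=\kappa x-xp'/R$. The relation of [3] between the spin variables and the coordinate thus acquires a momentum-dependent term.

On the constraint surface, for $p\ne0$, the one-form $p\,dx+\gamma\mathcal A$ equals $\gamma(R\,\mathcal U\,d\ln|p|+\mathcal A)$ up to an exact form. Since $d\mathcal A=*\,d\mathcal U$, its exterior derivative is anti-self-dual in the flat coordinates $Q=pN$. The inverse of an anti-self-dual matrix is anti-self-dual, so the Dirac brackets satisfy
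$$
\{Q_0,Q_a\}=-\tfrac12\varepsilon_{abc}\{Q_b,Q_c\}. \tag{3.14}
$$
As $R\to\infty$ we have $Q+\kappa R\to p'-\kappa v$, and (3.14) becomes the Nahm equations of [3]. Nahm-type equations on $S^3\times\mathbb R$ were found in [11] for the WZ term alone. Here they are realised in a model with a dynamical multiplet and a non-zero Hamiltonian.

## 4 Long multiplets in SU(2|1) SQM

For $m\ne0$, the constraints (2.6a) and (2.6b) are no longer mirror images. They are the SU(2|1) and SU(1|2) generalisations anticipated in [4], the second being written with the two SU(2) groups exchanged.

The proof in Subsection 2.4 holds for all $m$, so *neither generalisation violates the duality*. Already at $\kappa=0$, it shows that the SU(2|1) models of the ordinary and mirror multiplets $(\mathbf{1,4,3})$ are dual, although the multiplets are inequivalent off shell. It remains to supply invariant WZ terms.

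### 4.1 Ordinary spin multiplet

For $\omega=u\chi$, the rules (2.3) give $D_u\omega=C+\dot v+m_uv$. The operator $\delta_u$ rotates $v$ and $\omega$ about $m_u$. Take $\mathcal U=1/|v|$ and the potential $\mathcal A=\cos\theta\,d\phi$, with polar axis along $m_u$. Then $\delta_u\Theta_u=0$, and (2.10) becomes
$$
D_u\Theta_u=\mathcal L_{\rm WZ}+\langle\mathcal A,m_u\times v\rangle-\mathcal U\langle m_u,v\rangle .
$$
The two additional terms both equal $|m|\cos\theta$ and cancel. The potentials for different $u$ are gauge equivalent. Hence the undeformed monopole Lagrangian (2.11) is SU(2|1) invariant.

This supplies a WZ term for the ordinary multiplet, a case left open in [14]. The same monopole term is known to be superconformal in flat superspace [2].

Using (2.7) for the multiplet (2.6a) and eliminating $A$, we find the bosonic Lagrangian
$$
\mathcal L=\frac{f''}2\big(\dot x^2-\kappa^2|v|^2\big)-\frac{|m|^2f'^2}{2f''}+C\Big(\frac\gamma{|v|}-\kappa f'\Big)+\gamma\langle\mathcal A,\dot v\rangle. \tag{4.1}
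$$
Its dual is (2.15).

### 4.2 Mirror spin multiplet

For $\omega=\bar u\tilde\chi$, the rules (2.5) give $D_u\omega=\tilde C+\dot{\tilde v}+m\times\tilde v$. Now $\delta_u$ is a rotation about $m$ for every $u$. For any $\mathcal U$ and $\mathcal A$ symmetric about this axis, (2.10) yields the invariant found in [14]:
$$
\tilde{\mathcal L}_{\rm WZ}=\tilde C\,\mathcal U+\langle\mathcal A,\dot{\tilde v}+m\times\tilde v\rangle-\tfrac12\langle\partial\mathcal U,\bar{\tilde\chi}\tilde\chi\rangle. \tag{4.2}
$$
The long multiplet (2.6b) with this WZ term is therefore dual to the SU(2|1) model of [14].

In this case the two deformations can be combined. The mirror multiplet $(\mathbf{4,4,0})$ obeys
$$
D_u\tilde q=\bar u\tilde\chi,\qquad D_u\tilde\chi=u\big(\dot{\tilde q}+\tfrac12[m,\tilde q]\big).
$$
The constraint $(P^--m)\mathcal Y=\kappa\,{\rm Im}\,\tilde q$ is consistent and homogeneous in $(\mathcal Y,\tilde q)$. Factoring out the scale as in (3.2) therefore gives a non-linear SU(2|1) long multiplet.

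Any solution of (3.9) that is symmetric about $m$, such as (3.10), defines an invariant action for it. By dimension counting, each term containing $m$ has at most one time derivative, and none on a fermion. The spin multiplet thus stays semi-dynamical.

For axially symmetric $\mathcal U$ and $\mathcal A$, the argument leading to (3.3) gives the WZ term with $\dot N$ replaced by $\dot N+\frac12[m,N]$. The parent action again provides the dual model.

Table 1 collects the dual pairs.

| Spin multiplet | Supersymmetry | Approach I | Approach II |
|---|---|---|---|
| linear, ordinary | flat or SU(2\|1) | $(P^--m)Y=0$, $\mathcal L_{\rm int}$ | $P^+X=\kappa V$ |
| linear, mirror | flat or SU(2\|1) | $P^+X=0$, $\tilde{\mathcal L}_{\rm int}$ | $(P^--m)Y=\kappa\tilde V$ |
| non-linear, ordinary | flat | $P^-_{-1}Y=0$, eq. (3.11) | $P_1^+X=\kappa R\,{\rm Im}\,N$ |
| non-linear, mirror | flat or SU(2\|1) | $P^+_{-1}X=0$, $\tilde{\mathcal L}_{\rm int}$ with $\tilde V={\rm Im}\,\tilde q$ | $(P_1^--m)Y=\kappa R\,{\rm Im}\,N$ |

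*Table 1. In each row, the two approaches follow from one parent action of the form (2.12).*

## 5 Outlook

We have derived the dual superfield approach of [4] from a parent action, and extended it to the non-linear spin multiplet and to SU(2|1) supersymmetry. The non-linear coupling requires scale weights $\pm1$ for the dynamical superfields, and its semi-dynamical actions are governed by (3.9).

Several problems remain. The model (3.13) should be quantised, which calls for an operator version of (3.14). Our uniqueness statement concerns constraints $P^+_wX=J(N)$, and we have not classified constraints that are non-linear in $X$. We also do not know whether the hidden SU(2|2) supersymmetry of (1.1) has an analogue for (3.4). Finally, an $\mathcal N=8$ counterpart of the pairing (2.8) could lead to parent actions for the multiplets of [9].
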